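\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=purple]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gd}{\mathfrak{d}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gM}{\mathfrak{M}}
\newcommand{\gn}{\mathfrak{n}}
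\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gP}{\mathfrak{P}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Norm}{Norm}

\title{Power Bases in Two Steps and Integral Bases of Units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a number field of degree $n\ge 2$. It is not known whether $K$ must lie in a number field with a power integral basis. We prove that two successive power bases always suffice: there is a monogenic field $M$ over which $KM$ is monogenic, and both generators can be taken to be units. We also solve the extension problem for integral bases of units, showing that $K$ has infinitely many extensions of relative degree at most $4n^6$ with such a basis. Along the way we refine a theorem of Skolem: every primitive integer polynomial takes a unit value in a monogenic ring of integers. All results are unconditional.
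\end{abstract}

\maketitle

\section{Introduction and main result}

For a number field $K$, write $\Ocal_K$ for its ring of integers and $d_K$ for its discriminant. An extension $L/K$ is called \textit{monogenic} when $\Ocal_L=\Ocal_K[\beta]$ for some $\beta$. The powers $\beta^j$ with $0\le j<[L:K]$ are then a basis of $\Ocal_L$ over $\Ocal_K$. A \textit{monogenic field} is a monogenic extension of $\QQ$, and a \textit{monogenic polynomial} is a monic irreducible $F\in\ZZ[x]$ for which $\ZZ[x]/(F)$ is a full ring of integers.

Many number fields are not monogenic, and one would like to know whether the defect disappears in a larger field. For abelian fields it does, by the Kronecker--Weber theorem. The question of whether every number field lies in a monogenic one was posed in \cite{MSE} and is, to our knowledge, still open. Cyclotomic fields have a second feature, namely an integral basis made of units, and the same extension problem can be posed for that property.

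Here we solve the extension problem for bases of units, and we solve the extension problem for power bases when two steps are allowed in place of one. We do not settle the one-step question of \cite{MSE}. Our main result reads as follows.

\begin{theorem}[The Extension Theorem for Integral Bases]\label{Thm: Main}
Let $K$ be a number field of degree $n\ge 2$, and let $N$ be a positive integer.
\begin{enumerate}[label=\textbf{\arabic*.}, ref=\arabic*]
\item There are infinitely many monogenic fields $M$, with $d_M$ prime to $Nd_K$, such that $L=KM$ is monogenic over $M$. More precisely, there are units $\alpha\in\Ocal_M$ and $\beta\in\Ocal_L$ with
\[\Ocal_M=\ZZ[\alpha]\qquad\text{and}\qquad \Ocal_L=\Ocal_M[\beta],\]
and the monomials $\alpha^i\beta^j$ with $0\le i<[M:\QQ]$ and $0\le j<n$ form an integral basis of $L$. \label{Main1}
\item There are infinitely many extensions $L/K$ of degree at most $4n^6$, unramified above the primes dividing $N$, such that $\Ocal_L$ has a $\ZZ$-basis consisting of units. If $K$ is totally real, these fields can be chosen totally real. \label{Main2}
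\end{enumerate}
\end{theorem}

Both parts are proved in Section \ref{Sec: Appl}, using the criterion of Theorem \ref{Thm: Criterion} and the sieve of Theorem \ref{Thm: Sieve}. Part \ref{Main1} passes through Theorem \ref{Thm: MonoSkolem}, according to which every primitive polynomial over $\ZZ$, in any number of variables, takes a unit value over the integers of a monogenic field. (A polynomial is \textit{primitive} if no prime divides all of its coefficients.) Repeated use of Part \ref{Main1} exhausts $\ol{\QQ}$ by a tower of monogenic extensions and gives a $\ZZ$-basis of units for the ring of all algebraic integers (Corollary \ref{Cor: Tower}).

The earlier work closest to Part \ref{Main1} is classical. Hensel \cite{Hensel} showed that the index form of $K$ is primitive; see \cite{ABHS} for a modern study of local monogenicity. Skolem \cite{Skolem} showed that a primitive polynomial takes a unit value at algebraic integers, a result later generalized in \cite{CantorRoquette} and \cite{Rumely}. Together these give a number field $M$ such that $\Ocal_M\otimes\Ocal_K$ has one generator over $\Ocal_M$. They give no generator for $\Ocal_M$, so the problem is only moved from $K$ to $M$. The new point is that $M$ can be made monogenic as well. In another direction, Pleasants \cite{Pleasants} determined the least number of ring generators of $\Ocal_K$, up to the distinction between one and two; a pair of generators need not come from a tower, however. Part \ref{Main2} strengthens the theorem of Frei \cite{Frei} that every number field has an extension whose ring of integers is generated by its units, which answered Problem B of Jarden and Narkiewicz \cite{JN}. We obtain a basis instead of a generating set, with a degree bound that depends only on $n$. The survey \cite{BFT} describes this circle of problems.

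The difficulty is that two requirements must be met at once. Asking that $h(\alpha)$ be a unit, for a given polynomial $h$, confines the minimal polynomial of $\alpha$ to a very sparse set. Asking that $\ZZ[\alpha]$ be maximal is a squarefreeness condition, and on sparse sets such conditions are often accessible only through the $abc$ conjecture (see \cite{APT} for a recent instance). We meet the first requirement by pulling a polynomial $G$ back along a suitable rational function. The second is then governed by the values of $G$ at the critical values of that function. For backward orbits of polynomials, the passage from Uchida's criterion to critical values is due to K\"onig, Smith, and Wolske \cite{KSW}, and Section \ref{Sec: Criterion} adapts their technique to our setting. Kedlaya \cite{Kedlaya} had earlier used rational critical points to construct squarefree discriminants. Our critical values have large degree, so we keep the rational function fixed and let $G$ vary over all monic polynomials of a much larger degree. The values in question are then linear in the coefficients of $G$ and can be sieved directly, while $G$ itself is handled by the theorem of Bhargava, Shankar, and Wang \cite{BSW}.

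\section{Establishing a critical value criterion}\label{Sec: Criterion}

Maximality will be tested with the following result of Uchida \cite{Uchida}.

\begin{theorem}[Uchida's Criterion]\label{Thm: Uchida}
A monic irreducible polynomial $F\in\ZZ[x]$ is monogenic if and only if $F\notin\gm^2$ for every maximal ideal $\gm$ of $\ZZ[x]$.
\end{theorem}

Every maximal ideal of $\ZZ[x]$ has the form $(p,g)$, where $p$ is prime and $g$ is monic and irreducible modulo $p$. We call a monic polynomial $F\in\ZZ[x]$, irreducible or not, \textit{$p$-maximal} if $F\notin\gm^2$ for every maximal ideal $\gm$ containing $p$.

\begin{remark}\label{Rem: Basic}
We will use four simple facts.
\begin{enumerate}[label=\alph*), ref=\alph*)]
\item Whether $F$ is $p$-maximal depends only on $F$ modulo $p^2$.
\item A monic factor of a $p$-maximal polynomial is $p$-maximal.
\item If $F$ is separable modulo $p$, then $F$ is $p$-maximal, because $F\in\gm^2$ forces $F,F'\in\gm$.
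\item If $\gm=(p,g)$, then $p\notin\gm^2$. Indeed, $\gm^2\subset(p^2,g)$, and $\ZZ[x]/(p^2,g)$ is free of positive rank over $\ZZ/p^2\ZZ$.
\end{enumerate}
\end{remark}

Next we single out the rational functions along which we pull back.

\begin{definition}\label{Def: Admissible}
A pair $(A,B)$ of nonzero polynomials in $\ZZ[x]$ is \textit{admissible} if $A$ is monic, $\deg A>\deg B$, the polynomials $A$ and $B$ generate the unit ideal of $\ZZ[x]$, and
\[W=A'B-AB'\]
is primitive.
\end{definition}

Fix an admissible pair for the rest of this section. Put $\varphi=A/B$, so that $\varphi'=W/B^2$. Let $w=\deg W$, let $E$ be the splitting field of $W$, and let
\[V=\{\varphi(c) : c\in E,\ W(c)=0,\ B(c)\ne 0\}.\]
We refer to the elements of $V$ as the \textit{critical values}. There are at most $w$ of them, and each has degree at most $w$ over $\QQ$. A prime $p$ is \textit{exceptional} if it divides the leading coefficient of $W$, if it ramifies in $E$, or if some critical value is not integral at some prime above $p$. Only finitely many primes are exceptional.

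For a monic $G\in\ZZ[y]$ of degree $m\ge1$, define
\[F_G=B^m\,G(\varphi)\in\ZZ[x].\]
This polynomial is monic of degree $m\deg A$. Since $F_G\equiv A^m \bmod B$, we have
\begin{equation}\label{Eq: Comaximal}
F_G\,\ZZ[x]+B\,\ZZ[x]=\ZZ[x].
\end{equation}
The next two lemmas describe how $F_G$ can fall into the square of a maximal ideal, according to whether or not that ideal contains $W$.

\begin{lemma}[Away from the Critical Points]\label{Lem: Off}
Let $\gm$ be a maximal ideal of $\ZZ[x]$ containing $p$. If $F_G\in\gm^2$ and $W\notin\gm$, then $G$ is not $p$-maximal.
\end{lemma}

\begin{proof}
Let $R$ be the localization of $\ZZ[x]$ at $\gm$, with maximal ideal $\gM$. By \eqref{Eq: Comaximal}, $B$ is a unit of $R$. Thus $\varphi\in R$, $\varphi'\in R^\times$, and $G(\varphi)\in\gM^2$. Put
\[\gn=\{u\in\ZZ[y] : u(\varphi)\in\gM\}.\]
The ring $\ZZ[y]/\gn$ embeds in the finite field $R/\gM$, so $\gn$ is maximal. Write $\gn=(p,g)$ with $g$ monic and irreducible modulo $p$. Since $G\in\gn$, we have $G=pu+gz$ for some $u,z\in\ZZ[y]$.

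Differentiation with respect to $x$ preserves $R$ and maps $\gM^2$ into $\gM$. Hence $G'(\varphi)\varphi'\in\gM$, and so $G'\in\gn$. Now $G'\equiv g'z\bmod\gn$, and $g'\notin\gn$ because $g$ is separable modulo $p$. Therefore $z\in\gn$, and
\[p\,u(\varphi)=G(\varphi)-g(\varphi)z(\varphi)\in\gM^2.\]
As $R/\gM^2=\ZZ[x]/\gm^2$, Remark \ref{Rem: Basic} gives $p\notin\gM^2$. Thus $u(\varphi)$ is not a unit, which means that $u\in\gn$. We conclude that $G\in\gn^2$.
\end{proof}

\begin{lemma}[At the Critical Points]\label{Lem: On}
Let $\gm$ be a maximal ideal of $\ZZ[x]$ containing a non-exceptional prime $p$. If $F_G\in\gm^2$ and $W\in\gm$, then $\ord_\gq G(v)\ge2$ for some $v\in V$ and some prime $\gq$ of $\QQ(v)$ above $p$.
\end{lemma}

\begin{proof}
Write $\gm=(p,g)$ as above, and choose a prime $\gP$ of $E$ above $p$, with local ring $\Ocal_\gP$. The leading coefficient of $W$ is prime to $p$, so all roots of $W$ lie in $\Ocal_\gP$, and their reductions are all the roots of $W$ modulo $p$. Since $g$ divides $W$ modulo $p$, some root $c$ of $W$ satisfies $\ord_\gP g(c)>0$.

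Under the evaluation map $\ZZ[x]\to\Ocal_\gP$ at $c$, the preimage of the maximal ideal contains $\gm$ and hence equals $\gm$. Consequently $\ord_\gP F_G(c)\ge2$, and $B(c)$ is a unit of $\Ocal_\gP$ by \eqref{Eq: Comaximal}. Thus $v=\varphi(c)$ belongs to $V$ and $\ord_\gP G(v)\ge2$. Let $\gq$ be the prime of $\QQ(v)$ below $\gP$. Because $p$ is unramified in $E$, the valuations $\ord_\gP$ and $\ord_\gq$ agree on $\QQ(v)$.
\end{proof}

We arrive at the criterion. Its second part is the analogue, for our pullbacks, of the sufficiency statement in \cite[Theorem 1.1]{KSW}.

\begin{theorem}[The Critical Value Criterion]\label{Thm: Criterion}
Let $G\in\ZZ[y]$ be monic of degree $m\ge 1$, and let $p$ be a prime.
\begin{enumerate}[label=\textbf{\arabic*.}, ref=\arabic*]
\item If $m>w$ and $G$ is irreducible modulo $p$, then $F_G$ is separable modulo $p$, and hence $p$-maximal. \label{Crit1}
\item Suppose that $p$ is not exceptional, that $G$ is $p$-maximal, and that $\ord_\gq G(v)\le1$ for every $v\in V$ and every prime $\gq$ of $\QQ(v)$ above $p$. Then $F_G$ is $p$-maximal. \label{Crit2}
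\end{enumerate}
\end{theorem}

\begin{proof}
For \ref{Crit1}, suppose that $\xi\in\ol{\FF}_p$ is a multiple root of $F_G$. By \eqref{Eq: Comaximal} we have $B(\xi)\ne0$. Thus $\eta=A(\xi)/B(\xi)$ is defined, $G(\eta)=0$, and $G'(\eta)W(\xi)=0$. Since $G$ is separable modulo $p$, it follows that $W(\xi)=0$. As $W$ is primitive, $[\FF_p(\xi):\FF_p]\le w$. But $\FF_p(\xi)$ contains $\eta$, which has degree $m>w$. This is a contradiction.

Part \ref{Crit2} follows from Lemmas \ref{Lem: Off} and \ref{Lem: On}.
\end{proof}

\section{Results on density and unit values}\label{Sec: Density}

We now show that the hypotheses of Theorem \ref{Thm: Criterion} can be met at all primes simultaneously. Fix $m\ge2$. For a positive integer $X$, let
\[\Bcal(X)=\{y^m+a_1y^{m-1}+\dots+a_m\in\ZZ[y] : |a_i|<X^i \text{ for all } i\}.\]
The coefficient $a_i$ takes $2X^i-1\ge X^i$ values. The \textit{density} of a set of monic polynomials of degree $m$ is the limit, as $X\to\infty$, of the proportion of $\Bcal(X)$ that lies in the set. Upper and lower densities are defined in the same way.

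\begin{theorem}[Lenstra; Bhargava--Shankar--Wang]\label{Thm: BSW}
Among monic integer polynomials of degree $m\ge2$, the $p$-maximal ones have density $1-p^{-2}$ for each prime $p$, and the monogenic ones have density $\prod_p(1-p^{-2})=6/\pi^2$.
\end{theorem}

The first assertion is due to Lenstra \cite[Proposition 3.5]{ABZ}, and the second is \cite[Theorem 1.2]{BSW}. A monogenic polynomial is $p$-maximal for every $p$. By the Chinese remainder theorem, the polynomials that are $p$-maximal for all $p\le Y$ but are not monogenic therefore have density
\begin{equation}\label{Eq: Tail}
\varepsilon(Y)=\prod_{p\le Y}\left(1-\frac1{p^2}\right)-\frac6{\pi^2},
\end{equation}
which tends to $0$ as $Y\to\infty$. We need a similar estimate for the conditions at the critical values.

\begin{lemma}[Square Factors at a Fixed Algebraic Number]\label{Lem: Tail}
Let $v$ be an algebraic number of degree $k$, let $m>k^2$, and let $Y$ be a positive integer. Let $T_Y(v)$ be the set of monic $G\in\ZZ[y]$ of degree $m$ such that $G(v)\ne0$ and $\ord_\gq G(v)\ge2$ for some unramified prime $\gq$ of $\QQ(v)$ of residue characteristic greater than $Y$. Then $T_Y(v)$ has upper density at most $k/Y$.
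\end{lemma}

\begin{proof}
Put $Z=X^{k^2}$. We treat the primes $\gq$ of norm at most $Z$ and those of larger norm separately.

Let $\gq$ be unramified of residue characteristic $p$. An integer of valuation at least $2$ at $\gq$ is divisible by $p^2$. So once $a_1,\dots,a_{m-1}$ are fixed, the inequality $\ord_\gq G(v)\ge2$ confines $a_m$ to at most one class modulo $p^2$. It therefore holds for a proportion at most $p^{-2}+X^{-m}$ of $\Bcal(X)$. There are at most $k$ primes above each $p$, so the primes of norm at most $Z$ contribute at most
\[k\sum_{Y<p\le Z}\left(p^{-2}+X^{-m}\right)\le \frac kY+kX^{k^2-m}=\frac kY+o(1).\]

For the larger primes, give the real vector space $\QQ(v)\otimes\RR$ the norm $\|\lambda\|=\max_\sigma|\sigma(\lambda)|$, where $\sigma$ runs over the complex embeddings. We claim that every nonzero integral ideal $\ga$ and every $T>0$ satisfy
\begin{equation}\label{Eq: Packing}
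\#\{\lambda\in\ga : 0<\|\lambda\|\le T\}\le \frac{(3T)^k}{\Norm\ga}.
\end{equation}
Indeed, put $\delta=(\Norm\ga)^{1/k}$. Every nonzero $\lambda\in\ga$ has $\|\lambda\|\ge\delta$, so the set is empty if $T<\delta$. If $T\ge\delta$, the open balls of radius $\delta/2$ about its elements are disjoint and lie in the ball of radius $3T/2$ about the origin. Comparing volumes gives \eqref{Eq: Packing}.

Choose a positive integer $D$ with $Dv$ integral. For $G\in\Bcal(X)$, the number $\lambda=D^mG(v)$ is an algebraic integer with $\|\lambda\|\le CX^m$, where $C$ depends only on $v$, $D$, and $m$. If $G(v)\ne0$ and $\ord_\gq G(v)\ge2$, then $\lambda$ is a nonzero element of $\gq^2$. By \eqref{Eq: Packing}, there are at most $(3C)^kX^{km}(\Norm\gq)^{-2}$ possibilities for $\lambda$.

Now fix $a_1,\dots,a_{m-k}$. Since $1,v,\dots,v^{k-1}$ are linearly independent over $\QQ$, the number $\lambda$ determines the remaining $k$ coefficients. These range over at least $X^{km-k(k-1)/2}$ tuples. At most $k$ primes have any given norm, so the primes of norm greater than $Z$ contribute a proportion at most
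\[(3C)^kX^{k(k-1)/2}\sum_{\Norm\gq>Z}(\Norm\gq)^{-2}\le k(3C)^kX^{k(k-1)/2-k^2}=o(1).\qedhere\]
\end{proof}

Putting the two estimates together produces the fields we need.

\begin{theorem}[Monogenic Pullbacks]\label{Thm: Sieve}
Let $(A,B)$ be admissible, with $\varphi$ and $w$ as in Section \ref{Sec: Criterion}. Let $m>\max(1,w^2)$ and $N\ge1$ be integers, and let $\rho>0$. The monic polynomials $G\in\ZZ[y]$ of degree $m$ with all of the following properties have positive lower density:
\begin{enumerate}[label=\textbf{\roman*.}, ref=\roman*]
\item $G$ is irreducible, and all of its roots are real and greater than $\rho$; \label{Sieve1}
\item $F_G$ is $p$-maximal for every prime $p$; \label{Sieve2}
\item $F_G$ is separable modulo every prime dividing $N$. \label{Sieve3}
\end{enumerate}
For any such $G$ and any root $\alpha$ of $F_G$, the field $M=\QQ(\alpha)$ satisfies
\[\Ocal_M=\ZZ[\alpha],\qquad B(\alpha)\in\Ocal_M^\times,\qquad \gcd(d_M,N)=1,\qquad m\le[M:\QQ]\le m\deg A.\]
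\end{theorem}

\begin{proof}
Let $S$ be the finite set consisting of the exceptional primes, the primes dividing $N$, and the primes $p\le w+1$. For $p\in S$, let $\Omega_p$ be the set of $G$ that are irreducible modulo $p$. For $p\notin S$, let $\Omega_p$ be the set of $G$ satisfying the hypotheses of Part \ref{Crit2} of Theorem \ref{Thm: Criterion}. In both cases the members of $\Omega_p$ are $p$-maximal. Since $m>w$, Theorem \ref{Thm: Criterion} shows that a polynomial lying in every $\Omega_p$ satisfies \ref{Sieve2} and \ref{Sieve3}.

The critical values are integral above each $p\notin S$, so every $\Omega_p$ is a union of classes modulo $p^2$. Let $\mu_p$ be its density. For $p\in S$ we have $\mu_p>0$. For $p\notin S$ there are at most $w^2$ pairs $(v,\gq)$. Once the other coefficients are fixed, each pair excludes at most one class of $a_m$ modulo $p^2$. With Theorem \ref{Thm: BSW}, this gives $\mu_p\ge1-(1+w^2)/p^2>0$. Hence $\mu=\prod_p\mu_p$ is positive.

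To arrange \ref{Sieve1}, choose $\tau>0$ so small that the non-leading coefficients of $\prod_{j=1}^m(y-j\tau)$ lie in $(-1,1)$. Let $\Ucal\subset(-1,1)^m$ be an open box about this coefficient vector, small enough that every monic polynomial with coefficient vector in $\Ucal$ has $m$ real roots greater than $\tau/2$. If $(a_1/X,\dots,a_m/X^m)\in\Ucal$, then the roots of $G$ are real and greater than $X\tau/2$, which exceeds $\rho$ for large $X$.

Fix an integer $Y$ larger than every prime in $S$. Consider the $G\in\Bcal(X)$ that have $(a_i/X^i)_i\in\Ucal$ and lie in $\Omega_p$ for all $p\le Y$. As $X\to\infty$, their proportion in $\Bcal(X)$ tends to $2^{-m}\operatorname{vol}(\Ucal)\prod_{p\le Y}\mu_p$. Remove those that are not monogenic, and those that belong to $T_Y(v)$ for some $v\in V$. By \eqref{Eq: Tail} and Lemma \ref{Lem: Tail}, the proportion that remains is at least
\[2^{-m}\operatorname{vol}(\Ucal)\,\mu-\varepsilon(Y)-\frac{w^2}{Y}-o(1).\]
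For $Y$ large enough, this tends to a positive limit as $X\to\infty$. A remaining $G$ is $p$-maximal for all $p$. It is also irreducible of degree $m>w$, so it vanishes at no critical value. The primes $p>Y$ are unramified in $E$, so $G\notin\bigcup_vT_Y(v)$ now implies $G\in\Omega_p$ for all $p>Y$. This proves the density assertion.

Finally, let $\alpha$ be a root of $F_G$. Its minimal polynomial divides $F_G$, so it is $p$-maximal for all $p$ and separable modulo the primes dividing $N$. By Theorem \ref{Thm: Uchida}, $\Ocal_M=\ZZ[\alpha]$ and $\gcd(d_M,N)=1$. Evaluating \eqref{Eq: Comaximal} at $\alpha$ shows that $B(\alpha)$ is a unit. The degree bounds hold because $M$ contains the root $\varphi(\alpha)$ of $G$, and $\deg F_G=m\deg A$.
\end{proof}

To apply this, we need admissible pairs in which $B$ has a prescribed factor. They are supplied by the following theorem of Skolem \cite{Skolem}; see also \cite{CantorRoquette} and \cite{Rumely}.

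\begin{theorem}[Skolem]\label{Thm: Skolem}
If $B\in\ZZ[x]$ is primitive, then $B(\xi)$ is a unit for some algebraic integer $\xi$.
\end{theorem}

\begin{lemma}\label{Lem: Pair}
For every primitive $h\in\ZZ[x]$, there is an admissible pair $(A,B)$ such that $h$ divides $B$ in $\ZZ[x]$.
\end{lemma}

\begin{proof}
Choose $e>\deg h$ and put $B=(1+x^e+x^{2e+1})h$. This is primitive. Let $p$ be a prime, and let $x^j$ be a monomial that occurs in $h$ modulo $p$. The polynomials $h$, $x^eh$, and $x^{2e+1}h$ have disjoint sets of monomials, so $x^j$, $x^{j+e}$, and $x^{j+2e+1}$ all occur in $B$ modulo $p$. These exponents are not all divisible by $p$, since $j-2(j+e)+(j+2e+1)=1$. Thus $B'\not\equiv0\bmod p$.

Take $\xi$ as in Theorem \ref{Thm: Skolem}, and let $A_0$ be its minimal polynomial. The inverse of an algebraic unit is an integer polynomial in that unit, so $B(\xi)$ is invertible in $\ZZ[\xi]=\ZZ[x]/(A_0)$. Hence $A_0$ and $B$ generate the unit ideal, and so do $A=A_0^{1+\deg B}$ and $B$.

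Suppose that $A'B-AB'$ vanishes modulo some $p$. Then $B$ divides $AB'$ in $\FF_p[x]$, and hence divides $B'$. This is impossible, since $B'$ is nonzero and of smaller degree than $B$ in $\FF_p[x]$. The pair is therefore admissible.
\end{proof}

\begin{theorem}[Skolem's Theorem over Monogenic Fields]\label{Thm: MonoSkolem}
Let $H\in\ZZ[x_1,\dots,x_r]$ be primitive, and let $N\ge1$. There are number fields $M$ of arbitrarily large degree, with $d_M$ prime to $N$, such that $\Ocal_M=\ZZ[\alpha]$ for a unit $\alpha$, and $H(t)$ is a unit for some $t\in\Ocal_M^r$.
\end{theorem}

\begin{proof}
Choose an integer $e>\max(1,\deg H)$ and put
\[h(x)=x\,H\big(x,x^e,\dots,x^{e^{r-1}}\big).\]
Distinct monomials of $H$ become distinct powers of $x$, so $h$ is primitive. Take a pair $(A,B)$ from Lemma \ref{Lem: Pair} and apply Theorem \ref{Thm: Sieve} with $m$ as large as desired. Since $B(\alpha)$ is a unit, so are its divisors $\alpha$ and $H(\alpha,\alpha^e,\dots,\alpha^{e^{r-1}})$.
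\end{proof}

\begin{remark}
A standard capitulation argument shows that cyclotomic fields would not suffice in Theorem \ref{Thm: MonoSkolem}. Let $\omega=(1+\sqrt{-23})/2$ and $K=\QQ(\omega)$. The class of $\ga=(2,\omega)$ has order $3$; write $\ga^3=(a)$. Suppose that
\[2x^2+xy+3y^2=\tfrac12(2x+\omega y)(2x+\ol\omega y)\]
is a unit for some cyclotomic integers $x$ and $y$. Then $\gamma=2x+\omega y$ generates the extension of $\ga$ to a cyclotomic field, so $u=\gamma^3/a$ is a unit there and $u/\ol u$ is a root of unity. Thus $a/\ol a$ has a cube root in an abelian field. As $K$ contains no primitive cube root of unity, $a/\ol a$ must be a cube in $K$. Then $\ga/\ol\ga$ is principal, which is false.
\end{remark}

\section{Applications to integral bases}\label{Sec: Appl}

Throughout this section we use a standard fact about composita. If $d_K$ and $d_M$ are coprime, then the normal closures of $K$ and $M$ ramify at disjoint sets of primes, so they are linearly disjoint by Minkowski's theorem. Moreover,
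\begin{equation}\label{Eq: Compositum}
\Ocal_{KM}=\Ocal_M\otimes_\ZZ\Ocal_K
\end{equation}
by \cite[Chapter 2, Theorem 12]{Marcus}. Thus an integral basis of $K$ is also an $\Ocal_M$-basis of $\Ocal_{KM}$.

\subsection{Power bases in two steps}
Let $\omega_1=1,\omega_2,\dots,\omega_n$ be an integral basis of $K$, and let
\[\Theta=x_1\omega_1+\dots+x_n\omega_n\in\Ocal_K[x_1,\dots,x_n].\]
The \textit{index form} $I\in\ZZ[x_1,\dots,x_n]$ is the determinant of $1,\Theta,\dots,\Theta^{n-1}$ with respect to this basis. The \textit{norm form} $P\in\ZZ[x_1,\dots,x_n]$ is the determinant of multiplication by $\Theta$. For $I$, the following lemma goes back to Hensel \cite{Hensel}; we recall the short argument.

\begin{lemma}\label{Lem: Hensel}
The polynomials $I$ and $P$ are primitive.
\end{lemma}

\begin{proof}
We have $P(1,0,\dots,0)=1$, so $P$ is primitive. Let $p$ be a prime. The ring $\Ocal_K/p\Ocal_K$ is a product of rings $(\Ocal_K/\gp)[z]/(z^e)$. Hence $\ol{\FF}_p\otimes\Ocal_K$ is a finite product of rings $\ol{\FF}_p[z]/(z^{e_j})$. Choosing distinct $c_j\in\ol{\FF}_p$, we obtain
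\[\ol{\FF}_p\otimes\Ocal_K\cong\ol{\FF}_p[z]\Big/\prod_j(z-c_j)^{e_j}.\]
This algebra has a single generator, and $I$ does not vanish at its coordinates. Thus $I\not\equiv0\bmod p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: Main}, Part \ref{Main1}]
By Lemma \ref{Lem: Hensel} and Gauss's lemma, $H=IP$ is primitive. Apply Theorem \ref{Thm: MonoSkolem} to $H$, with $N|d_K|$ in place of $N$. We obtain infinitely many fields $M$, each with a unit $\alpha$ such that $\Ocal_M=\ZZ[\alpha]$ and a point $t\in\Ocal_M^n$ at which $I$ and $P$ are both units. Put $L=KM$ and
\[\beta=t_1\omega_1+\dots+t_n\omega_n.\]
By \eqref{Eq: Compositum}, the $\omega_i$ form an $\Ocal_M$-basis of $\Ocal_L$. The determinant of $1,\beta,\dots,\beta^{n-1}$ in this basis is the unit $I(t)$, so these powers form an $\Ocal_M$-basis too. Finally, $\beta$ is a unit because $\Norm_{L/M}(\beta)=P(t)$.
\end{proof}

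\begin{example}
In small cases a suitable $M$ can be found by hand. Let $K=\QQ(\theta)$ be Dedekind's non-monogenic field, where $\theta^3-\theta^2-2\theta-8=0$. It has discriminant $-503$ and integral basis $1,\theta,\omega$ with $\omega=(\theta+\theta^2)/2$. From
\[\theta^2=2\omega-\theta,\qquad \theta\omega=2\omega+4,\qquad \omega^2=3\omega+2\theta+6,\]
we find $I=2x_2^3+5x_2^2x_3+3x_2x_3^2-2x_3^3$. For a primitive cube root of unity $\zeta$, the value at $(x_2,x_3)=(\zeta-1,1)$ is $2\zeta^3-\zeta^2-\zeta-2=1$. Hence $(\zeta-1)\theta+\omega$ generates $\Ocal_{K(\zeta)}$ over $\ZZ[\zeta]$.
\end{example}

\begin{remark}
The degree of $M$ in Part \ref{Main1} is constrained by the class group of $K$. Let $\gd_K$ be the different of $K$. By \eqref{Eq: Compositum}, the different of $L/M$ is $\gd_K\Ocal_L$, and it is principal because $L/M$ is monogenic. Taking norms to $K$ shows that the order of the class of $\gd_K$ divides $[M:\QQ]$.
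\end{remark}

A product of primitive polynomials is primitive, so further properties can be imposed at no cost.

\begin{theorem}\label{Thm: Extra}
In Part \ref{Main1} of Theorem \ref{Thm: Main}, one can arrange that both of the following also hold:
\begin{enumerate}[label=\textbf{\roman*.}, ref=\roman*]
\item every ideal of $\Ocal_K$ becomes principal in $\Ocal_L$; \label{Extra1}
\item if $K/\QQ$ is Galois and tamely ramified, then the conjugates of $\beta$ over $M$ form an $\Ocal_M$-basis of $\Ocal_L$. \label{Extra2}
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\ga$ be a nonzero ideal of $\Ocal_K$ with $\ZZ$-basis $\eta_1,\dots,\eta_n$. Let $P_\ga\in\ZZ[x_1,\dots,x_n]$ be the determinant of multiplication by $\sum x_i\eta_i$, viewed as a map from $\Ocal_K$ to $\ga$. For each prime $p$, the module $\ga/p\ga$ is free of rank one over $\Ocal_K/p\Ocal_K$, so $P_\ga$ is primitive.

If $K/\QQ$ is tame and Galois with group $\Gamma$, let $\Delta$ be the determinant of $(\sigma\Theta)_{\sigma\in\Gamma}$ with respect to the $\omega_i$. By Noether's theorem \cite[Chapter I]{Frohlich}, $\ZZ_p\otimes\Ocal_K$ is free of rank one over $\ZZ_p[\Gamma]$ for every $p$, so $\Delta$ is primitive. For other $K$, put $\Delta=1$.

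Repeat the proof of Part \ref{Main1} with $H=IP\Delta\prod_\ga P_\ga$, where $\ga$ runs over integral representatives of the ideal classes. Since $P_\ga(t)$ is a unit, multiplication by $\sum t_i\eta_i$ maps $\Ocal_L$ onto $\Ocal_M\otimes\ga=\ga\Ocal_L$. This gives \ref{Extra1}. Since $\Delta(t)$ is a unit, \ref{Extra2} holds.
\end{proof}

\subsection{Bases of units in bounded degree}
Part \ref{Main1} already yields an integral basis of units, but it does not bound the degree in terms of $n$. For such a bound we use an explicit admissible pair. The idea of passing to an extension in which given integers become sums of units also underlies \cite{Frei}.

\begin{proof}[Proof of Theorem \ref{Thm: Main}, Part \ref{Main2}]
Let $h$ be the product of the distinct minimal polynomials of $0,\omega_2,\dots,\omega_n$. It is monic and separable, and its degree $b$ satisfies $b+1\le n(n-1)+2\le n^2$. Put
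\[A=xh+1,\qquad B=h,\qquad\text{so that}\qquad \varphi=x+\frac1h,\qquad W=h^2-h'.\]
Since $A-xB=1$ and $W$ is monic, the pair $(A,B)$ is admissible, with $w=2b$. Apply Theorem \ref{Thm: Sieve} with $m=4b^2+1$ and with $N|d_K|$ in place of $N$. Let $M=\QQ(\alpha)$ be a resulting field, and put $L=KM$. Then $L/K$ is unramified above the primes dividing $N$, and
\[1<[L:K]=[M:\QQ]\le(4b^2+1)(b+1)\le4(b+1)^3\le4n^6.\]

The algebraic integers $\alpha$ and $\omega_i-\alpha$, for $2\le i\le n$, divide the unit $h(\alpha)$ and so are units. By \eqref{Eq: Compositum}, the elements $1,\omega_2-\alpha,\dots,\omega_n-\alpha$ form a basis of $\Ocal_L$ over $\Ocal_M=\ZZ[\alpha]$. Therefore the units
\[\alpha^j\quad\text{and}\quad\alpha^j(\omega_i-\alpha),\qquad 0\le j<[M:\QQ],\quad 2\le i\le n,\]
form a $\ZZ$-basis of $\Ocal_L$.

Suppose that $K$ is totally real. Then $h$ has $b$ simple real roots. Choose pairwise disjoint open intervals $J_0,J_1,\dots,J_b$ on which $h>0$, such that $J_0$ is unbounded above and $J_i$ has the $i$-th root as an endpoint for $i\ge1$. On each of them $\varphi$ is continuous and unbounded above. So there is a $\rho>0$ such that, for every real $y>\rho$, the polynomial $A-yB$ has a root in each $J_i$. As its degree is $b+1$, all of its roots are real. If we use this $\rho$ in Theorem \ref{Thm: Sieve}, then all roots of $F_G$ are real, and $L$ is totally real.

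Finally, some prime $p$ divides $d_M$, and it does not divide $Nd_K$. Thus $L/K$ ramifies above $p$. Replacing $N$ by $Np$ and repeating, we obtain infinitely many distinct fields $L$.
\end{proof}

\subsection{The ring of all algebraic integers}
Part \ref{Main1} has a relative form, which allows it to be iterated.

\begin{corollary}\label{Cor: Tower}
There is a tower of number fields $\QQ=L_0\subset L_1\subset L_2\subset\cdots$ with union $\ol\QQ$, and there are units $u_1,u_2,\dots$, such that $\Ocal_{L_j}=\Ocal_{L_{j-1}}[u_j]$ for every $j\ge1$. In particular, the ring of all algebraic integers has a $\ZZ$-basis consisting of units.
\end{corollary}

\begin{proof}
Enumerate $\ol\QQ$ as $\gamma_0,\gamma_1,\dots$, and suppose that $L_{2j}$ has been constructed. Choose a number field $K\ne\QQ$ containing $L_{2j}$ and $\gamma_j$, and take $M$, $\alpha$, $\beta$ from Part \ref{Main1} of Theorem \ref{Thm: Main}. Put $L_{2j+1}=L_{2j}M$ and $L_{2j+2}=KM$. The discriminant of $L_{2j}$ divides $d_K$, so \eqref{Eq: Compositum} gives $\Ocal_{L_{2j+1}}=\Ocal_{L_{2j}}[\alpha]$. Since $\beta$ generates $\Ocal_{KM}$ over $\Ocal_M$, it also generates it over $\Ocal_{L_{2j+1}}$. This constructs the tower.

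By induction, the products $u_1^{i_1}\cdots u_j^{i_j}$ with $0\le i_s<[L_s:L_{s-1}]$ form a $\ZZ$-basis of $\Ocal_{L_j}$. These bases are nested, and their union is the required basis.
\end{proof}

Theorem \ref{Thm: Main} shows that the problem of \cite{MSE} is equivalent to the following question about merging two steps into one. Our method does not answer it, since we have no control over the index of $\ZZ[\beta]$ in $\Ocal_L$.

\begin{question}
Suppose that $M/\QQ$ and $L/M$ are both monogenic. Must $L$ be contained in a monogenic field?
\end{question}

\end{document}
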